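# A short proof of the Juhász–Soukup–Szentmiklóssy resolvability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juhász, Soukup and Szentmiklóssy proved that a crowded feebly compact $\pi$-regular space $X$ is $\mu$-resolvable if, for each $\lambda<\widehat c(X)$, the Baire space $\lambda^\omega$ has a $\mu$-coloring in which every Cantor set receives all colors. We give a short proof. It replaces their transfinite tree of open sets by an explicit rank function and a pigeonhole argument. The same rank function also shows, in ZFC, that every crowded feebly compact $\pi$-regular space is resolvable.

## 1. Introduction

A space is *crowded* if it has no isolated points, and *feebly compact* if every locally finite family of open sets is finite. For Tychonoff spaces, feeble compactness is the same as pseudocompactness. A space is *$\pi$-regular* if it is Hausdorff and every nonempty open set contains the closure of a nonempty open set. It is *$\mu$-resolvable* if it has $\mu$ pairwise disjoint dense subsets, and *resolvable* if it is $2$-resolvable.

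Let $\widehat c(X)$ be the least cardinal $\kappa$ such that $X$ has no family of $\kappa$ pairwise disjoint nonempty open sets. A *Cantor set* is a homeomorphic copy of $2^\omega$. The statement $\Phi(\lambda,\mu)$ says that $\lambda^\omega$, with $\lambda$ discrete, has a coloring with $\mu$ colors in which every Cantor set receives all the colors.

**Theorem 1** (Juhász–Soukup–Szentmiklóssy [JSS]). *Let $X$ be a crowded feebly compact $\pi$-regular space and let $\mu$ be a finite or infinite cardinal. If $\Phi(\lambda,\mu)$ holds for all $\lambda<\widehat c(X)$, then $X$ is $\mu$-resolvable.*

### Previous results

Van Mill [vM] proved that crowded pseudocompact ccc spaces are $\mathfrak c$-resolvable. Ortiz-Castillo and Tomita [OT] proved that crowded pseudocompact spaces of cellularity at most $\mathfrak c$ are resolvable. Theorem 1 improves both. Combined with known results on $\Phi$, it gives $\mathfrak c$-resolvability when the cellularity is less than $\mathfrak c^{+\omega}$, and consistently with no restriction on the cellularity.

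The only proof of Theorem 1 that I know is the one in [JSS]. It has four parts:

1. A tree of open sets is built by transfinite recursion from maximal families with disjoint closures.
2. The boundaries of intersections along its branches are colored. This needs their disjointness, and a lemma for finding points in them.
3. One passes to a "good" open set, on which the height of the tree is hereditarily constant, and proves that the tree eventually splits each of its open subsets.
4. A further recursion produces a binary subtree whose levels are synchronized, so that all its branches end at the same ordinal.

### What is new

Section 2 proves Theorem 1 at full strength with no transfinite recursion, maximal families, boundaries, good sets or synchronization. We well-order the closures of open sets, and halve each open set by the first closure that splits it. This defines a rank for every point. Then *any* Cantor scheme obtained by repeated halving and shrinking works: its branches give points of only countably many ranks, so one rank occurs on a Cantor set of branches.

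From [JSS] I keep the idea of applying $\Phi$ separately at each ordinal of countable cofinality, along a fixed cofinal sequence. Only two classical facts are quoted:

* **(ET)** If $\widehat c(X)$ is infinite, then it is an uncountable regular cardinal (Erdős–Tarski [ET]; see [Ju, 4.1]). This is used in the same way in [JSS].
* **(PS)** Every uncountable $G_\delta$ subset of $2^\omega$ contains a Cantor set [K, 3.11 and 6.5].

The method also gives a result that needs no coloring hypothesis.

**Theorem 2** (ZFC). *Every crowded feebly compact $\pi$-regular space is resolvable. In particular, every crowded pseudocompact Tychonoff space is resolvable.*

This answers questions from [CG] and [P]. The problem is stated as open in [JSS] and [L], and I know of no earlier solution. Theorem 2 is proved in Section 3, which is not needed for Theorem 1.

## 2. Proof of Theorem 1

From now on $X$ is a nonempty crowded feebly compact $\pi$-regular space, and **"open set" means "nonempty open set"**.

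### The rank

Enumerate the closures of open sets as $(F_\xi)_{\xi<\theta}$. Say that $F_\xi$ *splits* $V$ if $V$ meets both $F_\xi$ and $X\setminus F_\xi$. Since $X$ is crowded and Hausdorff, every open set $V$ contains two disjoint open sets, and the closure of either one splits $V$. So for open $V$ and for $x\in X$ we may define

$$
\sigma(V)=\min\{\xi: F_\xi \text{ splits } V\},
\qquad
\rho(x)=\sup\{\sigma(V): V \text{ open},\ x\in V\}.
$$

We call $\rho(x)$ the *rank* of $x$. The *halves* of $V$ are the disjoint open sets

$$
V^0=V\cap\operatorname{Int}F_{\sigma(V)},\qquad V^1=V\setminus F_{\sigma(V)}.
$$

Here $V^0\neq\emptyset$ because $F_{\sigma(V)}$ is the closure of its interior. If $V'\subseteq V$ is open, then $\sigma(V')\ge\sigma(V)$. The inequality is strict if $V'$ lies in a half of $V$.

**Lemma 3.** *Let $V_0,V_1,\dots$ be open sets such that each $\overline{V_{n+1}}$ lies in a half of $V_n$. Then some $x\in\bigcap_n V_n$ has $\rho(x)=\sup_n\sigma(V_n)$.*

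*Proof.* Let $A_n$ be the other half of $V_n$. The sets $A_n$ are pairwise disjoint. By feeble compactness there is a point $x$ every neighborhood of which meets infinitely many of them. Since $A_m\subseteq V_{n+1}$ for $m>n$, we have $x\in\overline{V_{n+1}}\subseteq V_n$ for all $n$. Thus $\rho(x)\ge\sup_n\sigma(V_n)$.

Conversely, an open set $N\ni x$ meets some $A_n$, and it also meets $V_{n+1}$. So it meets both halves of $V_n$, which gives $\sigma(N)\le\sigma(V_n)$. ∎

### The coloring

For $\beta<\theta$, the *$\beta$-class* of $x$ is

$$
[x]_\beta=\{y\in X: \text{for all }\xi<\beta,\ \ y\in F_\xi\iff x\in F_\xi\}.
$$

These classes partition $X$. Let $\mathcal C_\beta$ be the set of $\beta$-classes with nonempty interior, so that $|\mathcal C_\beta|<\widehat c(X)$. An open set $V$ with $\sigma(V)\ge\beta$ lies in a single $\beta$-class. Hence

$$
x\in\operatorname{Int}\,[x]_\beta\quad\text{whenever }\beta<\rho(x). \tag{1}
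$$

For each $\alpha\le\theta$ of cofinality $\omega$, fix ordinals $\alpha_0<\alpha_1<\cdots$ with supremum $\alpha$. Put $X_\alpha=\{x:\rho(x)=\alpha\}$ and $P_\alpha=\prod_{k<\omega}\mathcal C_{\alpha_k}$, with discrete factors. By (1) we have a map

$$
g_\alpha:X_\alpha\to P_\alpha,\qquad g_\alpha(x)=\big([x]_{\alpha_k}\big)_{k<\omega}.
$$

Repeated halving shows that $\widehat c(X)$ is infinite. So $\lambda=\sup_k|\mathcal C_{\alpha_k}|$ is less than $\widehat c(X)$, by (ET). Since $P_\alpha$ embeds in $\lambda^\omega$, the hypothesis gives a coloring $b_\alpha:P_\alpha\to\mu$ in which every Cantor set receives all colors.

**Give each $x\in X_\alpha$ the color $b_\alpha(g_\alpha(x))$.** Points whose rank does not have cofinality $\omega$ stay uncolored. The next lemma shows that every open set contains points of every color, and so proves Theorem 1.

**Lemma 4.** *For every open set $U$ there is an $\alpha\le\theta$ of cofinality $\omega$ such that $g_\alpha[U\cap X_\alpha]$ contains a Cantor set.*

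*Proof.* By $\pi$-regularity, choose open sets $V_s$ for $s\in2^{<\omega}$ with $V_\emptyset=U$ and $\overline{V_{s^\frown i}}\subseteq (V_s)^i$ for $i=0,1$. For each $z\in2^\omega$, Lemma 3 gives a point

$$
x_z\in\bigcap_n V_{z|n}\quad\text{with}\quad \rho(x_z)=\sup_n\sigma(V_{z|n}).
$$

The sequence $\sigma(V_{z|n})$ is strictly increasing, so $\rho(x_z)$ has cofinality $\omega$.

Each $\rho(x_z)$ is the supremum of an initial segment of the countable well-ordered set $\{\sigma(V_s):s\in 2^{<\omega}\}$. There are only countably many such segments. Hence, for some $\alpha$, the set $Z=\{z:\rho(x_z)=\alpha\}$ is uncountable. It is a $G_\delta$ set, because

$$
Z=\{z:\forall n\ \ \sigma(V_{z|n})<\alpha\}\ \cap\ \{z:\forall k\ \exists n\ \ \sigma(V_{z|n})\ge\alpha_k\}.
$$

By (PS), $Z$ contains a Cantor set. It therefore suffices to show that the map $z\mapsto g_\alpha(x_z)$ is continuous and injective on $Z$.

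*Continuity.* Given $z\in Z$ and $k$, choose $n$ with $\sigma(V_{z|n})\ge\alpha_k$. Then $V_{z|n}$ lies in one $\alpha_k$-class. So $[x_w]_{\alpha_k}=[x_z]_{\alpha_k}$ whenever $w|n=z|n$.

*Injectivity.* Let $s$ be the longest common initial segment of distinct $z,w\in Z$. Then $x_z$ and $x_w$ lie in different halves of $V_s$. Choose $k$ with $\alpha_k>\sigma(V_s)$. Then $[x_z]_{\alpha_k}\ne[x_w]_{\alpha_k}$. ∎

This completes the proof of Theorem 1.

## 3. Resolvability in ZFC

The hypothesis $\Phi$ was used only to obtain the colorings $b_\alpha$. The rank, the maps $g_\alpha$ and both lemmas are available without it. For Theorem 2 we use the following standard facts.

* (Bernstein.) Every compact metrizable space can be partitioned into two sets, each meeting every Cantor set in it. See [K, 8.24].
* Let $\kappa$ be an uncountable regular cardinal. Then $\{j<\kappa:\operatorname{cf}j=\omega\}$ contains two disjoint stationary sets. For any $f:\kappa^{<\omega}\to\kappa$, the ordinals $j<\kappa$ closed under $f$ form a closed unbounded set. See [Je, Chapter 8].

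Sorting $\omega$-sequences by the stationary set that contains their supremum, as in Case 2 below, is a familiar device; see for example [FK].

*Proof of Theorem 2.* It suffices to find a resolvable open subset of each open set $U$. A maximal disjoint family of resolvable open sets then has dense union, and combining their partitions gives two disjoint dense subsets of $X$.

As with the good sets of [JSS], choose an open $W\subseteq U$ for which

$$
\gamma=\sup\{\sigma(V):V\subseteq W\text{ open}\}
$$

is as small as possible. Every open subset of $W$ gives the same supremum. For open $V\subseteq W$ we have $\sigma(V)<\sigma(V^0)\le\gamma$, so $\gamma$ is a limit ordinal. Minimality and $\pi$-regularity give:

> $(*)$ For every open $V\subseteq W$ and every $\beta<\gamma$, there is an open $V'$ with $\overline{V'}\subseteq V^0$ and $\beta<\sigma(V')<\gamma$.

**Case 1: $\operatorname{cf}\gamma=\omega$.** Let $(\gamma_k)$ be the cofinal sequence fixed for $\gamma$ in Section 2. Starting from any open subset of $W$, apply $(*)$ successively with $\beta=\gamma_0,\gamma_1,\dots$. Lemma 3 then gives a point of rank $\gamma$ in that subset. So $W\cap X_\gamma$ is dense in $W$. If $W\setminus X_\gamma$ is also dense in $W$, then $W$ is resolvable.

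Otherwise there is an open $V$ with $\overline V\subseteq W\cap X_\gamma$. Fix $k$. By (1), the disjoint open sets $\operatorname{Int}C$, for $C\in\mathcal C_{\gamma_k}$, cover $\overline V$. Their intersections with $V$ therefore form a locally finite family in $X$. By feeble compactness, only finitely many of these intersections are nonempty.

Thus each coordinate of $g_\gamma$ takes finitely many values on $V$, and $g_\gamma[V]$ lies in a compact metrizable set $K\subseteq P_\gamma$. Take a Bernstein partition $K=B_0\cup B_1$. All points of $V$ have rank $\gamma$, so Lemma 4 shows that $g_\gamma[V']$ contains a Cantor set for every open $V'\subseteq V$. Hence $V\cap g_\gamma^{-1}[B_0]$ and $V\cap g_\gamma^{-1}[B_1]$ are disjoint dense subsets of $V$.

**Case 2: $\kappa=\operatorname{cf}\gamma>\omega$.** Fix a strictly increasing, continuous, cofinal map $e:\kappa\to\gamma$. Let $S\subseteq\{j<\kappa:\operatorname{cf}j=\omega\}$ be stationary. We show that

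$$
D_S=\{x\in W:\rho(x)\in e[S]\}
$$

is dense in $W$. Two disjoint stationary sets then give two disjoint dense subsets of $W$.

Let $V\subseteq W$ be open. By $(*)$, choose open sets $V_t$ for $t\in\kappa^{<\omega}$ such that

$$
V_\emptyset=V,\qquad \overline{V_{t^\frown\xi}}\subseteq(V_t)^0,\qquad \sigma(V_{t^\frown\xi})>e(\xi)\quad(\xi<\kappa).
$$

For each $t$, choose $f(t)<\kappa$ with $\sigma(V_t)<e(f(t))$. Take $j\in S$ closed under $f$, and ordinals $\xi_0<\xi_1<\cdots$ with supremum $j$. Then

$$
e(\xi_n)<\sigma\big(V_{(\xi_0,\dots,\xi_n)}\big)<e(j)\qquad\text{for all }n.
$$

Since $e$ is continuous, the middle terms have supremum $e(j)$. Lemma 3 gives $x\in V$ with $\rho(x)=e(j)$, so $V$ meets $D_S$. ∎

Theorem 2 gives two disjoint dense sets. Whether ZFC proves that all these spaces are $\mathfrak c$-resolvable is not settled here.
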